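\documentclass[a4paper,aps,prd,onecolumn,nofootinbib]{revtex4}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem*{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\ee}{{\rm e}}
\newcommand{\dd}{{\rm d}}
\newcommand{\Hu}{H_{\rm u}}
\newcommand{\Hd}{H_{\rm d}}
\newcommand{\He}{H_{\rm eq}}
\newcommand{\Oe}{\Omega_{\rm eq}}

\begin{document}

\title{Quasi-radial instability of differentially rotating neutron stars
with arbitrarily large $J/M^2$}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We show that exceeding the Kerr bound, by however large a factor, does
not protect a neutron star from the quasi-radial instability. We start
from any radially unstable spherical star with radius larger than $3M$
and with polytropic index $2/3<N<3$ at its surface, which includes the
$\Gamma=2$ polytrope. For every $q>0$ we construct differentially
rotating solutions of the Einstein--Euler equations with the same
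equation of state, the same central density, and $J/M^2=q$. Each is a
single isentropic body, made of a uniformly rotating core that joins
continuously onto a thin Keplerian envelope. The self-gravity of the
envelope is included without approximation. We then show that these stars
are linearly unstable to an axisymmetric, quasi-radial perturbation of
the core, with a lower bound on the growth rate that is arbitrarily close
to the rate of the spherical star. Previous surveys found either no
unstable supra-Kerr neutron stars or models whose collapse is driven by
nonaxisymmetric modes. Our result gives no indication that cosmic
censorship fails, since the unstable core carries an arbitrarily small
part of the angular momentum.
\end{abstract}

\maketitle

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{\label{sec:intro}Introduction}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

Neutron stars formed in mergers or in core collapse rotate
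differentially. Such rotation can hold up large masses~\cite{BSS}, and it
allows the angular momentum $J$ to exceed the square of the gravitational
mass $M$. A ``supra-Kerr'' star, with $J/M^2>1$, cannot turn as a whole
into a Kerr black hole. It is therefore natural to ask whether the Kerr
bound also separates the stars that can begin to collapse from those that
cannot.

Following the simulations of Duez, Shapiro and Yo~\cite{Duez}, this
question was studied by Giacomazzo, Rezzolla and Stergioulas~\cite{GRS}.
They surveyed polytropes with $0.5\le N\le1.5$ and the $j$-constant
rotation law. Every model at or above the critical central density had
$J/M^2<1$, and the supra-Kerr models had much lower central densities.
They stressed that unstable supra-Kerr stars were not strictly excluded.
Other branches of equilibria were later mapped
out~\cite{Ansorg,Gondek}. On these branches Espino, Paschalidis,
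Baumgarte and Shapiro~\cite{Espino} found $\Gamma=2$ models with
$J/M^2=1.02$ and $1.07$ that do collapse, and one with $J/M^2=1.56$ that
is unstable but does not. All three are quasi-toroidal and develop
one-arm and bar modes, and the evolutions of the first two suggested to
those authors that they are not quasi-radially unstable. The quasi-radial
threshold has been located numerically for the $j$-constant
law~\cite{Weih,Szewczyk}, and collapse with $J/M^2$ close to unity has
been simulated for $\Gamma=4/3$ supermassive stars~\cite{Saijo}. We know
of no proof that a supra-Kerr neutron star can be quasi-radially
unstable, and of no example far above the Kerr bound.

The physical idea that we use is not new. The outcome of a collapse can
be governed by the spin of the inner region and not by the total
spin~\cite{Sekiguchi}. Merger remnants have a slowly rotating, nearly
spherical core inside a Keplerian
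envelope~\cite{Kastaun,Camelio,Margalit}, and it has been proposed that
the core decides their stability~\cite{Ciolfi}. Since a mass $m$ orbiting
at radius $b$ carries angular momentum of order $m\sqrt{Mb}$, a very
light envelope should suffice to exceed the Kerr bound. The difficulty is
to show that such a star exists. The existence theorems of
Heilig~\cite{Heilig} and Makino~\cite{Makino} need weak fields and slow
rotation. Here the core is strongly relativistic, the angular velocity
must rise to its Keplerian value near the surface of the core, and for a
stiff equation of state (EOS) the vertical self-gravity of the envelope
is not small.

Our results, stated precisely in Sec.~\ref{sec:theorem}, are these:
\begin{itemize}
\item[] \textit{(i)} at a fixed supercritical central density,
differentially rotating equilibria take every positive value of $J/M^2$;
\item[] \textit{(ii)} these equilibria are connected, isentropic and
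densest at the center, and their ratio $T/|W|$ of rotational to
gravitational binding energy can be arbitrarily small;
\item[] \textit{(iii)} they are unstable to an axisymmetric, quasi-radial
perturbation, with a lower bound on the growth rate that does not depend
on $J/M^2$;
\item[] \textit{(iv)} for sufficiently soft outer layers and sufficiently
large core radii, the envelope also satisfies the Rayleigh criterion.
\end{itemize}

Section~\ref{sec:eqs} sets out the equations and the stability criterion.
The equilibria are constructed in Sec.~\ref{sec:models}, their
instability is established in Sec.~\ref{sec:dyn}, and
Sec.~\ref{sec:concl} discusses what follows for cosmic censorship. We set
$c=G=1$. The letters $c$ and $C$ then denote positive constants, and
$A\asymp B$ means $cB\le A\le CB$.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{\label{sec:eqs}Basic equations and analytical setup}
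%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\subsection{Field and hydrodynamic equations}

We write the metric as
\begin{equation}
\dd s^2=-\ee^{2\nu}\dd t^2
+\varpi^2\ee^{2\beta-2\nu}(\dd\phi-\omega\,\dd t)^2
+\ee^{2\mu}(\dd\varpi^2+\dd z^2),\qquad \mu=\zeta+\beta-\nu .
\end{equation}
The unknowns $U=(\nu,\beta,\omega,\zeta)$ are even functions of $z$ on
the half-plane $\varpi\ge0$. We put $r^2=\varpi^2+z^2$, and $\nabla$ is
the flat gradient. For a fluid with angular velocity $\Omega$, define
\begin{equation}
\begin{gathered}
\ee^\chi=\varpi\ee^{\beta-2\nu},\qquad y=\Omega-\omega,\qquad
v=\ee^\chi y,\qquad w=\frac{v}{\sqrt{1-v^2}},\\
V=-\ln u^t=\nu+\tfrac12\ln(1-v^2),\qquad
j=u^tu_\phi=\frac{\ee^{2\chi}y}{1-v^2}.
\end{gathered}
\end{equation}
We regard $V$ and $j$ as functions of position and of $\Omega$. Their
spatial derivatives, denoted by $\nabla$, $\partial$ or a subscript, are
always taken \emph{at fixed $\Omega$}. Then
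\begin{equation}
\label{Vj}
\nabla V=\nabla\nu-w^2\nabla\chi+j\nabla\omega,\qquad V_\Omega=-j,\qquad
j_\chi=2(1+w^2)j,\qquad j_\Omega=-j_\omega=\frac jy+2j^2 .
\end{equation}

Let $H$ be the logarithm of the specific enthalpy. An isentropic EOS is a
function $p(H)$, with energy density given by $e+p=p'(H)$. We set $p=0$
for $H\le0$. The Euler equation is
\begin{equation}
\label{euler}
\nabla H=-\nabla V\qquad\text{where }H>0 .
\end{equation}
With $\Delta_n=\partial_\varpi^2+\partial_z^2
+(n-2)\varpi^{-1}\partial_\varpi$, four of the Einstein equations
read~\cite{BW,BGSM}
\begin{equation}
\label{field}
\begin{aligned}
\Delta_3\nu&=-\nabla\beta\cdot\nabla\nu
 +\tfrac12\ee^{2\chi}|\nabla\omega|^2+S_1,
&S_1&=4\pi\ee^{2\mu}[(1+2w^2)p'+2p],\\
\Delta_4\beta&=-|\nabla\beta|^2+S_2,
&S_2&=16\pi\ee^{2\mu}p,\\
\Delta_5\omega&=\nabla(4\nu-3\beta)\cdot\nabla\omega+S_3,
&S_3&=-16\pi\ee^{2\mu}(1+w^2)\,y\,p',\\
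\Delta_2(\zeta+\beta)&=-|\nabla\nu|^2
 +\tfrac34\ee^{2\chi}|\nabla\omega|^2+S_4,\quad
&S_4&=8\pi\ee^{2\mu}(p+w^2p').
\end{aligned}
\end{equation}
We abbreviate them as $\mathsf LU=\mathsf B(U)+S(U,H,\Omega)$. The mass
and angular momentum are the Komar integrals
\begin{equation}
\label{MJ}
M=\int\ee^{2\mu+\beta}[(1+2\Omega j)p'+2p]\,\dd^3x,\qquad
J=\int\ee^{2\mu+\beta}j\,p'\,\dd^3x,
\end{equation}
where $\dd^3x=\varpi\,\dd\varpi\,\dd z\,\dd\phi$.

\subsection{Boundary conditions and the remaining equations}

Let $\langle r\rangle=(1+r^2)^{1/2}$. We denote by $C^{k,\alpha}_\tau$
the weighted H\"older space of functions with
$\nabla^iu=O(\langle r\rangle^{-\tau-i})$ for $i\le k$ and with the
correspondingly scaled bound on the H\"older seminorm of $\nabla^ku$. For
$1/2<\tau<1$ and $0<\alpha\le1/6$, put
\begin{equation}
\mathcal X_k=C^{k,\alpha}_\tau\times C^{k,\alpha}_\tau\times
C^{k,\alpha}_{3/2}\times C^{k,\alpha}_\tau\quad(k=1,2),\qquad
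\mathcal Y=C^{0,\alpha}_{2+\tau}\times C^{0,\alpha}_{2+\tau}\times
C^{0,\alpha}_{7/2}\times C^{0,\alpha}_{2+\tau}.
\end{equation}
In $\mathcal X_k$ we impose
$\nu_\varpi=\beta_\varpi=\omega_\varpi=\zeta=0$ on the axis. Thus
$\nu$, $\beta$ and $\omega$ are functions on $\mathbb R^3$, $\mathbb R^4$
and $\mathbb R^5$, on which $\Delta_n$ is the Laplacian. The Laplacian on
$\mathbb R^n$ maps $C^{2,\alpha}_\tau$ isomorphically onto
$C^{0,\alpha}_{2+\tau}$ for $0<\tau<n-2$, and the Dirichlet Laplacian on
the half-plane does so for $0<\tau<1$. Hence the triangular operator
$\mathsf L:\mathcal X_2\to\mathcal Y$ is an isomorphism.

The next lemma is a form of the contracted Bianchi identity.

\begin{lemma}
\label{bianchi}
If $U\in\mathcal X_2$ satisfies Eqs.~(\ref{euler}) and (\ref{field}) with
compactly supported matter, then all the Einstein equations hold and
$\zeta_\varpi=0$ on the axis. The same is true of the linearized
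equations.
\end{lemma}

\begin{proof}
Put $Y=\varpi\ee^\beta$ and
$\partial=(\partial_\varpi-{\rm i}\partial_z)/2$. The two remaining
equations say that the trace-free meridional part of the Ricci tensor
vanishes, that is,
\begin{equation}
Q\equiv\partial^2Y-2\,\partial(\zeta+\beta)\,\partial Y
+Y\left[2(\partial\nu)^2-\tfrac12\ee^{2\chi}(\partial\omega)^2\right]=0 .
\end{equation}
With the two-dimensional divergence, the first three of
Eqs.~(\ref{field}) are
\[
\nabla\cdot(Y\nabla\nu)=Y(\tfrac12\ee^{2\chi}|\nabla\omega|^2+S_1),\qquad
\Delta_2Y=YS_2,\qquad
\nabla\cdot(Y\ee^{2\chi}\nabla\omega)=Y\ee^{2\chi}S_3 .
\]
We insert these and the fourth equation into $\bar\partial Q$, using
$\chi=\ln Y-2\nu$ and
$4\bar\partial[k(\partial g)^2]
=2\,\partial g\,\nabla\cdot(k\nabla g)-|\nabla g|^2\partial k$.
The terms without matter cancel and leave
\begin{equation}
\bar\partial Q=4\pi Y\ee^{2\mu}p'\,(\partial H+\partial V)=0
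\end{equation}
in the sense of distributions. On the axis,
$Q=-\ee^\beta(\zeta_\varpi-{\rm i}\zeta_z)/2$ is real. By reflection $Q$
extends to an entire function, and it vanishes at infinity. Therefore
$Q=0$. The linearization of each identity gives the last statement.
\end{proof}

\subsection{\label{sec:crit}Criterion for dynamical instability}

We use the variational principle of Prabhu, Schiffrin and
Wald~\cite{PSW}, which builds on Refs.~\cite{CF,GSW}. It concerns
axisymmetric perturbations in which each fluid element keeps its rest
mass, entropy and specific angular momentum $L=\ee^Hu_\phi$. We need the
following facts from Ref.~\cite{PSW}.

Initial data that satisfy the linearized constraints split into a part
$\mathbf p$ that is odd under $(t,\phi)\to(-t,-\phi)$ and an even part
$\mathbf q$. The conserved, gauge-invariant canonical energy splits
accordingly as $\mathcal K(\mathbf p)+\mathcal U(\mathbf q)$. Both terms
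are integrals of local quadratic expressions, with coefficients built
from the background and its derivatives. Up to gauge, the linearized
equations are Hamilton's equations for this energy. The kinetic energy
$\mathcal K$ is nonnegative (Theorem~1 of Ref.~\cite{PSW}).

Suppose that $\mathbf q(0)=0$, $\mathcal K(\mathbf p(0))>0$ and
\begin{equation}
\label{crit}
\mathcal U(\dot{\mathbf q}(0))\le-\sigma^2\,\mathcal K(\mathbf p(0)),
\qquad\sigma>0 .
\end{equation}
Then the perturbation grows exponentially:
\begin{equation}
\label{growth}
\mathcal K(\mathbf p(t))\ge\mathcal K(\mathbf p(0))\cosh^2\sigma t .
\end{equation}
We recall the classical convexity argument~\cite{LMP}. Let
$k(t)=\mathcal K(\mathbf p(t))$. Hamilton's equations give
$\mathcal K(\mathbf p,\ddot{\mathbf p})=-\mathcal U(\dot{\mathbf q})$ for
the associated bilinear form, so
$\ddot k=2\mathcal K(\dot{\mathbf p})-2\mathcal U(\dot{\mathbf q})$. The
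energy of the time derivative is conserved and is at most
$-\sigma^2k(0)$. With the Cauchy--Schwarz inequality this gives
$\ddot k\ge4\mathcal K(\dot{\mathbf p})+2\sigma^2k(0)
\ge\dot k^2/k+2\sigma^2k(0)$.
Thus $\Xi=\ln[k/k(0)]$ obeys $\ddot\Xi\ge2\sigma^2\ee^{-\Xi}$ and
$\Xi(0)=\dot\Xi(0)=0$. Two integrations give Eq.~(\ref{growth}).

As is customary with this criterion, Eq.~(\ref{growth}) refers to
solutions regular enough at the stellar surface for these energies to be
finite and conserved. The inequality~(\ref{crit}) that we shall verify
involves only smooth fields inside the star.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{\label{sec:models}Stellar models}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\subsection{\label{sec:theorem}Equation of state and main result}

We assume that
\begin{equation}
\label{eos}
p(H)=H^{N+1}P(H)\quad(H\ge0),\qquad \tfrac23<N<3,
\end{equation}
where $P$ is smooth and positive, and that $0<\dd p/\dd e\le1$ at the
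densities present in the star. In particular $p''>0$ for $H>0$. The index
$N$ only fixes the behavior at low density. Polytropes are included,
because for them $p\propto(\ee^H-1)^{N+1}$.

We fix a Tolman--Oppenheimer--Volkoff (TOV) star with central value
$H_c$, mass $M_0$, areal radius $R_0$ and isotropic radius $r_0$. Its
metric is $U_0=(\nu_0(r),\beta_0(r),0,0)$, and its enthalpy is
$H_0(r)=H_c+\nu_0(0)-\nu_0(r)$.

\begin{theorem}
Suppose that $R_0>3M_0$ and that the fundamental radial mode of the TOV
star grows at a rate $\sigma_0>0$. Let $q>0$ and $0<\sigma<\sigma_0$. For
every sufficiently large $b$ there is a stationary, axisymmetric,
asymptotically flat solution of the Einstein--Euler equations, with the
same EOS and central density and with equatorial coordinate radius at
most $b$, that has the following properties.
\begin{itemize}
\item[(a)] $J/M^2=q$. The fluid fills a topological ball and is densest
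at the center. The metric functions are $C^{2,\alpha}$, and $\Omega$ is
positive and $C^1$.
\item[(b)] As $b\to\infty$, the solution converges smoothly to the TOV
star on compact subsets of $r<r_0$, $M\to M_0$, and $T/|W|\to0$. For each
fixed $L_*$, the angular momentum of the matter with $L\le L_*$ tends to
zero.
\item[(c)] The instability criterion~(\ref{crit}) holds for smooth
axisymmetric data supported in a fixed spherical shell inside the
uniformly rotating core. These data converge to a radial perturbation of
the TOV star.
\item[(d)] If $N>3/2$ and $R_0>6M_0$, the solution can be chosen so that
$L$ increases outward wherever the rotation is differential.
\end{itemize}
\end{theorem}

The hypotheses hold on the unstable branch of the $N=1$, $K=100$
polytrope used in Ref.~\cite{GRS}. For example, the standard unstable
model with central rest-mass density $8\times10^{-3}$ has $M_0\simeq1.45$
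and $R_0\simeq5.8$ in solar-mass units~\cite{Font,Cordero}. These
published values are the only numerical input, and they serve only to
check the hypotheses. Part (d) applies, for instance, to polytropes with
$N$ close to $3$, which become unstable at small
compactness~\cite{Chandra}.

The construction has three steps. We first find the metric generated by
the core together with a prescribed external source. We then place an
envelope in equilibrium in that metric. Finally we require the source to
be that of the envelope.

\subsection{The uniformly rotating core}

For a small angular velocity $\epsilon$ and $U$ near $U_0$, the Euler
equation is solved in $r\le2r_0$ by
\begin{equation}
\Hu(x)=H_c+\nu(0)-V(x,\epsilon).
\end{equation}
This is negative near $r=2r_0$. We let $S_{\rm u}(U,\epsilon)$ be
$S(U,\Hu,\epsilon)$, extended by zero.

Let $k_0=16\pi\ee^{2\mu_0}p'(H_0)$ and
$\mathsf L_\omega=\Delta_5-\nabla(4\nu_0-3\beta_0)\cdot\nabla-k_0$. This
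operator is a compact perturbation of $\Delta_5$ and is injective by the
maximum principle, so it maps $C^{2,\alpha}_{3/2}$ isomorphically onto
$C^{0,\alpha}_{7/2}$. The solution of $\mathsf L_\omega\omega_1=-k_0$ is
Hartle's frame-dragging function~\cite{Hartle}. It is radial, and
$\bar\omega=1-\omega_1$ satisfies
$(r^4\ee^{3\beta_0-4\nu_0}\bar\omega')'
=r^4\ee^{3\beta_0-4\nu_0}k_0\bar\omega$
with $\bar\omega(\infty)=1$. Hence
\begin{equation}
\label{om1}
0<\omega_1<1,\qquad \omega_1'<0\quad(r>0).
\end{equation}

\begin{lemma}
\label{core}
Let $\epsilon>0$ be small and
$\|f\|_{\mathcal Y}+\|\Phi\|_{C^{1,\alpha}_\tau}\le\epsilon^2$. The
equation
\begin{equation}
\label{coreeq}
U=\mathsf L^{-1}[\mathsf B(U)+S_{\rm u}(U,\epsilon)+f]+(\Phi,0,0,0)
\end{equation}
has a unique solution near $U_0$ in $\mathcal X_1$. It depends
continuously on $(f,\Phi)$, and
\begin{equation}
\label{coreest}
\|U-U_0-(\Phi,0,0,0)\|_{\mathcal X_2}\le C\epsilon^{1/2},\qquad
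\|\omega-\epsilon\omega_1\|_{C^{2,\alpha}_{3/2}}\le C\epsilon^{3/2}.
\end{equation}
\end{lemma}

\begin{proof}
\emph{Differentiability.} Only the compositions $p(\Hu)$ and $p'(\Hu)$
need attention. Since $p'$ is H\"older continuous with exponent $2/3$,
the map $H\mapsto p(H)$ is $C^1$ with values in $C^{0,\alpha}$.

For $p'$, which does not occur in $S_2$, we use the Morrey norm
$\sup\ell^{1/2-n}\int_{B_\ell}|g|$, where the supremum is over balls of
radius $\ell$ in $\mathbb R^n$. Compactly supported sources bounded in
this norm have potentials bounded in $C^{1,1/2}$. If $H$ is $C^1$-close
to $H_0$, its gradient is bounded away from zero near its zero set. For
small $t$ it follows that
\[
\ell^{1/2-n}\int_{B_\ell\cap\{|H|<t\}}|p''(H)|
\le C\ell^{-1/2}\min(\ell,t)^{2/3}\le Ct^{1/6}.
\]
Away from $H=0$ the function $p''$ is uniformly continuous. Thus $p''(H)$
depends continuously on $H$ in the Morrey norm, and the right side of
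Eq.~(\ref{coreeq}) is a $C^1$ map into $\mathcal X_1$. Its derivative at
$U=U_0$, $\epsilon=0$ gains both regularity and decay, so it is compact.

\emph{Absence of a kernel.} Let $\delta U$ solve the homogeneous
linearized equation. Then $\mathsf L_\omega\delta\omega=0$, so
$\delta\omega=0$. The functions $\delta\beta$ and $\delta\zeta$ are
$C^{2,\alpha}$. By Lemma~\ref{bianchi}, $\delta U$ defines a static
solution $\delta g$ of the linearized Einstein--Euler equations, with
$\delta H=\delta\nu(0)-\delta\nu$.

In polar coordinates $(r,\vartheta)$ define a vector field by
\[
\xi^\vartheta=\sin\vartheta\int_{\pi/2}^{\vartheta}
\frac{\delta\zeta}{\sin\vartheta'}\,\dd\vartheta',\qquad
\partial_\vartheta\xi^r=-r^2\partial_r\xi^\vartheta .
\]
Then $\delta g-\pounds_\xi g_0$ is in the Regge--Wheeler gauge. We fix
the spherical part of $\xi^r$ so that the areal radius $R$ is
unperturbed. The field $\xi$ has size $O(r\langle r\rangle^{-\tau})$, and
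the new perturbation is bounded and tends to zero at infinity.

Only even multipoles occur. Write the background radial metric component
as $\ee^{2\Lambda}=(1-2m/R)^{-1}$. For $l\ge2$ the metric components
$g_{tt}$, $g_{RR}$ and the angular part are multiplied by $1+2hP_l$,
$1-2hP_l$ and $1+2kP_l$. With $\Upsilon=h+k$, the $R\vartheta$ and $RR$
equations are~\cite{Hartle,TC}
\begin{equation}
\label{RW}
\Upsilon'=-2\nu_0'h,\qquad
2\nu_0'\ee^{-2\Lambda}h'=
\Big[8\pi(e+p)-\frac{4m}{R^3}-4\nu_0'^2\ee^{-2\Lambda}\Big]h
-\frac{(l-1)(l+2)}{R^2}\Upsilon ,
\end{equation}
where primes here mean $\dd/\dd R$. We use a maximum principle, as in the
uniqueness theory of second-order rotational
perturbations~\cite{MRV}. Near the center $\nu_0'\asymp R$ and $h$ is
bounded, so $\Upsilon(0)$ exists. It must vanish, since otherwise
$|h'|\asymp R^{-3}$. At a critical point of $\Upsilon$ with $R>0$ we have
$h=0$, and hence
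$\Upsilon''=(l-1)(l+2)\ee^{2\Lambda}\Upsilon/R^2$. This excludes positive
maxima and negative minima. Since $\Upsilon(\infty)=0$, we obtain
$\Upsilon=h=k=0$.

The $l=0$ part solves the linearized TOV equations with
$\delta m(0)=\delta H(0)=0$. The coefficient $\dd e/\dd H$ is integrable
in $R$, so Gronwall's inequality gives $\delta m=\delta H=0$. The
remaining constant in $\delta\nu$ vanishes by the decay at infinity.

We conclude that $\delta g=\pounds_\xi g_0$. The meridional parts of
$g_0$ and $\delta g$ are both multiples of $\dd\varpi^2+\dd z^2$, so
$\xi^\varpi+{\rm i}\xi^z$ is holomorphic. It is imaginary on the axis,
grows sublinearly, and vanishes at the origin. By reflection and
Liouville's theorem $\xi=0$, and so $\delta U=0$.

\emph{Estimates.} The Fredholm alternative and the implicit function
theorem give the solution, with
$\|U-U_0\|_{\mathcal X_1}\le C\epsilon$. The difference
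$p'(\Hu)-p'(H_0)$ is $O(\epsilon^{2/3})$ in the supremum norm and bounded
in $C^{0,2/3}$. By interpolation it is
$O(\epsilon^{2/3-\alpha})=O(\epsilon^{1/2})$ in $C^{0,\alpha}$. Applying
$\mathsf L^{-1}$ gives the first estimate in Eq.~(\ref{coreest}). The
equation for $\omega$ then becomes
$\mathsf L_\omega\omega=-\epsilon k_0+O(\epsilon^{3/2})$ in
$C^{0,\alpha}_{7/2}$, which gives the second.
\end{proof}

\subsection{Scales and trial sources}

All small quantities will be tied to the large parameter $b$. Choose $a$
with
\begin{equation}
\label{acond}
\frac72<a+\frac{a}{2N}<\frac{5+\min(a,3)}{2}.
\end{equation}
The first inequality will make the envelope light, and the second will
make its angular momentum large. For $2/3<N<3$, any $a$ slightly above
$7N/(2N+1)$ is allowed. For $N=1$ the range is $7/3<a<5/2$. If $N>3/2$ we
may instead take $a$ slightly above $3$. Equations~(\ref{eos}) and
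(\ref{acond}) imply
\begin{equation}
\label{aconseq}
2<a<4,\qquad N<a<4N,\qquad a+a/N>4 .
\end{equation}
Let $a_1=a+a/(2N)-7/2$, which lies in $(0,1/2)$. Fix $\kappa$ with
$0<2\kappa<\min(a-2,a_1)$, and set
\begin{equation}
\delta=b^{-a/N},\qquad \epsilon=b^{-\kappa},\qquad \tau=1-\kappa/4,\qquad
Z(s)=(\delta s^3)^{1/2}\ln b .
\end{equation}
Here $\delta$ will be the enthalpy scale of the envelope, and $Z$ a bound
on its thickness. Note that $Z(s)=o(s)$ for $s\le3b$.

Let $\mathcal S$ be the set of triples $(\varrho,f,\lambda)$ with the
following properties.
\begin{itemize}
\item[] \textit{(i)} $4r_0\le\lambda\le b$.
\item[] \textit{(ii)} The scalar $\varrho$ and the four-component source
$f$ are even in $z$, are supported in $\{\varpi\le b,\ |z|\le Z(b)\}$,
and have $C^{0,1/2}$ seminorms at most $b^7$.
\item[] \textit{(iii)} $0\le\varrho\le p'(\delta)$, and $\varrho$ is
nonincreasing in $|z|$.
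\item[] \textit{(iv)}
$\langle r\rangle^3(|f_1|+|f_2|+|f_4|)+\langle r\rangle^{7/2}|f_3|
\le b^{2-a}\ln b$.
\end{itemize}
This set is convex, and it is compact in the $C^{0,\alpha}$ topology.
From now on, all constants and $o(\cdot)$ terms are uniform on
$\mathcal S$ as $b\to\infty$.

Let $\Phi$ be the Newtonian potential of $\varrho$, so that
$\Delta_3\Phi=4\pi\varrho$. Then
\begin{equation}
\label{Phi}
\langle r\rangle|\Phi|+\langle r\rangle^2|\nabla\Phi|
\le Cb^{-a_1}\ln^2b,\qquad
|\nabla^2\Phi|\le Cb^{-a}\ln b,\qquad z\Phi_z\ge0 .
\end{equation}
For the first bound, note that $\varrho\le Cb^{-a}$ and that the column
density is at most $\Sigma=Cb^{-2-a_1}\ln b$. Integration over the slab
gives $|\Phi|\le C\Sigma b$ and $|\nabla\Phi|\le C\Sigma\ln b$, with the
usual decay for $r\ge4b$. For the second, split the singular integral at
the distance $b^{-30}$, using the H\"older bound inside and the supremum
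bound outside. The third holds because the convolution of two even
functions of $z$ that decrease in $|z|$ has the same property. For
$N\le3/2$ the bound on $\nabla^2\Phi$ is much larger than the tidal field
$M_0/b^3$ of the core. It is the \emph{sign} of $\Phi_z$ that will
control the thickness of the envelope.

By interpolation,
$\|f\|_{\mathcal Y}\le b^{2-a+C\alpha}$ and
$\|\Phi\|_{C^{1,\alpha}_\tau}\le b^{-a_1+C\alpha}$ for large $b$, with
$C$ independent of $\alpha$. We now fix $\alpha$ so small that the sum is
at most $\epsilon^2$. Lemma~\ref{core} then assigns a metric to each
element of $\mathcal S$. Since $\epsilon^{1/2}b^{1-\tau}\to0$, this
metric satisfies, for $r_0/2\le r\le4b$ and $k\le2$,
\begin{equation}
\label{metric}
\nabla^k(\nu-\nu_0-\Phi),\ \nabla^k(\beta-\beta_0),\ \nabla^k\zeta
=o(r^{-1-k}),\qquad
\nabla^k(\omega-\epsilon\omega_1)=o(\epsilon r^{-3/2-k}).
\end{equation}
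Moreover, $\Hu-H_0=o(1)$ in $C^2$ on $r\le2r_0$.

\subsection{\label{sec:law}The differential-rotation law}

We prescribe the enthalpy on the equator and derive the rotation law from
it. Outside the TOV star, the equatorial value of $\ee^{\chi_0}$ is
$R(1-2M_0/R)^{-1/2}$, which increases for $R>3M_0$. The Schwarzschild
form of the metric and continuity therefore give a $d\in(0,r_0/4)$ such
that, for $r\ge r_0-2d$,
\begin{equation}
\label{bg}
\nu_0'\asymp r^{-2},\qquad (2\nu_0-\beta_0)'>0,\qquad
\partial_\varpi\chi_0|_{z=0}\asymp r^{-1}.
\end{equation}
We label points of the equator by $\varpi=s$. We call $|s-r_0|\le d$ the
\emph{inner zone} and $r_0+d/2\le s\le3\lambda$ the \emph{outer zone}.

\emph{Equatorial profile.} Take a smooth even function $\Psi''$ with unit
integral that is supported in $[-1,1]$, positive in the interior, and
nondecreasing on $[-1,0]$. Integrate it twice so that $\Psi(t)=0$ for
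$t\le-1$ and $\Psi(t)=t$ for $t\ge1$. Then
$\Psi''\ge\min(\Psi',1-\Psi')$. Define
\begin{equation}
\Hd(s)=\delta\Big(1-\frac s\lambda\Big),\qquad
\He=\Hd+\delta\,\Psi\Big(\frac{\Hu-\Hd}{\delta}\Big)
\end{equation}
in the inner zone, and $\He=\Hd$ in the outer zone. The definitions agree
on the overlap. With $\theta=1-\Psi'$ we have
\begin{equation}
\label{theta}
\He'=\Hu'+\theta(\Hd'-\Hu'),\qquad \Hd'-\Hu'\asymp1,\qquad
\frac c\delta\min(\theta,1-\theta)\le\theta'\le\frac C\delta
\end{equation}
in the inner zone. Let $s_-=r_0+o(1)$ be the point where
$\Hu-\Hd=\delta$. Then $\He=\Hu$ for $s\le s_-$, while
$\Hu\le\He\le2\delta$ for $s\ge s_-$.

The radial Euler equation $V_\varpi=-\He'$ determines the angular
velocity $\Oe(s)$. By Eq.~(\ref{Vj}) it reads
\begin{equation}
\label{radial}
w^2\chi_\varpi-w\sqrt{1+w^2}\,\ee^\chi\omega_\varpi=\nu_\varpi+\He' ,
\end{equation}
and its derivative is
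\begin{equation}
\label{dOm}
j_\varpi\Oe'=\He''+V_{\varpi\varpi}.
\end{equation}

In the inner zone, Eqs.~(\ref{om1}), (\ref{metric}) and (\ref{bg}) give
$\chi_\varpi\asymp1$ and $-\omega_\varpi\asymp\epsilon$. The left side of
Eq.~(\ref{radial}) thus increases from $0$ to $\infty$ with $w>0$, and
$\Omega=\epsilon$ is the solution when $\theta=0$. So there is a unique
solution, it has $\Oe\ge\epsilon$, and $w$ is bounded. For
$\epsilon\le\Omega\le\Oe$ we have
$y\asymp j\asymp j_\varpi\asymp\Omega$ and
$|j_{\varpi\varpi}|\le C\Omega$. Since $V_\Omega=-j$, it follows that
$\Oe^2-\epsilon^2\asymp\theta$ and that
$V_{\varpi\varpi}(\Oe)-V_{\varpi\varpi}(\epsilon)=O(\theta)$. Using
$\Hu''=-V_{\varpi\varpi}(\epsilon)$ in Eq.~(\ref{dOm}), we find
\begin{equation}
\label{inner}
j_\varpi\Oe'=\theta'(\Hd'-\Hu')+O(\theta),\qquad\text{so that}\qquad
-C\Oe\le\Oe'\le\frac{C}{\delta\epsilon}.
\end{equation}

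In the outer zone, $\delta b\to0$ implies
$\nu_\varpi+\He'=\nu_0'[1+o(1)]$. Also
$\chi_\varpi=\partial_\varpi\chi_0[1+o(1)]$ and
$\ee^\chi\omega_\varpi=O(\epsilon s^{-3/2})$. Equation~(\ref{radial}) is
therefore a small perturbation of the equation for circular Schwarzschild
geodesics. It has a unique solution close to the Keplerian one,
$\Oe=(M_0/R^3)^{1/2}[1+o(1)]$, which agrees with the inner solution on
the overlap. Here $y\asymp s^{-3/2}$, $j\asymp s^{1/2}$ and
$j_\varpi\asymp s^{-1/2}$, and Eq.~(\ref{dOm}) gives
\begin{equation}
\label{outer}
|\Oe'|\le Cs^{1/2}(s^{-3}+b^{-a}\ln b).
\end{equation}

\emph{Extension off the equator.} In a barotropic equilibrium, $\Omega$
and $j$ share their level surfaces, the von Zeipel
cylinders~\cite{Abramowicz}. For each $s$ we therefore define a curve
$x=(\varpi(s,z),z)$, $|z|\le2Z(s)$, by
\begin{equation}
\label{zeipel}
j(x,\Oe(s))=j((s,0),\Oe(s)).
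\end{equation}
Within a distance $3Z(s)$ of $(s,0)$, Eqs.~(\ref{Vj}), (\ref{Phi}) and
(\ref{metric}) give $j_\varpi\asymp j/s$ and $|j_z|\le Cj|z|/s^2$. The
curve thus exists, and $|\varpi-s|\le Cz^2/s$.

We need the signs of some derivatives along the curves of the inner zone.
Let $G$ be even in $z$ and within $o(1)$, in $C^2$, of a radial function
$G_0(r)$. The functions $\chi-\ln\varpi$ and $\omega/\epsilon$ are of
this kind, so
\[
G_z\chi_\varpi-G_\varpi\chi_z=z\Big[\frac{G_0'}{r\varpi}+o(1)\Big],\qquad
G_z\omega_\varpi-G_\varpi\omega_z=o(\epsilon z).
\]
Since $j_\chi\asymp j_\varpi\ge c\epsilon$ and $|j_\omega|\le C$, the
derivative along the curve is
\begin{equation}
\label{along}
\frac{\dd G}{\dd z}=\frac{G_zj_\varpi-G_\varpi j_z}{j_\varpi}
=\frac{j_\chi}{j_\varpi}\,z\Big[\frac{G_0'}{r\varpi}+o(1)\Big].
\end{equation}
Applied to $\omega/\epsilon$, $\nu$ and $\Hu$, this gives, for $z>0$,
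\begin{equation}
\label{signs}
-\frac{\dd\omega}{\dd z}\asymp\epsilon z,\qquad
\frac{\dd\nu}{\dd z}\asymp z,\qquad -\frac{\dd\Hu}{\dd z}\asymp z .
\end{equation}

Next we show that the curves do not cross. Differentiating
Eq.~(\ref{zeipel}) in $s$, and using the formula for $j_\Omega$, we get
\begin{equation}
\label{cross}
j_\varpi(x)\,\partial_s\varpi=j_\varpi(s,0)-\Oe'D,\qquad
D=j\,\frac{\omega(x)-\omega(s,0)}{y(x)\,y(s,0)} .
\end{equation}
In the inner zone $-Cz^2\le D\le0$ by Eq.~(\ref{signs}).
Equation~(\ref{inner}) then gives
$-\Oe'D\ge-C\Oe z^2=-o(j_\varpi)$. The steep rise of $\Oe$ does no harm,
because it enters with the favorable sign. In the outer zone
$|\omega(x)-\omega(s,0)|\le C\epsilon s^{-7/2}z^2$, so
$|D|\le C\epsilon z^2$. Equations~(\ref{outer}) and (\ref{aconseq}) then
give
\[
|\Oe'D|/j_\varpi\le C\epsilon\,(\delta b+\delta b^{4-a})\ln^3b=o(1).
\]
In both zones $\partial_s\varpi\ge c$. Hence $(s,z)$ are $C^1$
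coordinates, and $|\nabla s|\le C$.

We can now define
\begin{equation}
\label{HOm}
\Omega(x)=\Oe(s),\qquad
H(x)=\He(s)+V((s,0),\Oe(s))-V(x,\Oe(s)).
\end{equation}
At fixed $x$, the $s$ derivative of the last expression is
$\He'+V_\varpi(s,0)+\Oe'[j(x)-j(s,0)]$, which vanishes by
Eqs.~(\ref{radial}) and (\ref{zeipel}). Therefore $\nabla H=-\nabla V$,
and the Euler equation holds exactly. For $s\le s_-$ these definitions
reduce to $\Omega=\epsilon$ and $H=\Hu$. Everywhere,
\begin{equation}
\label{lip}
|\nabla H|\le C,\qquad |\nabla\Omega|\le\frac{C}{\delta\epsilon},\qquad
w^2\le\frac Cr,\qquad 0<y\le Cr^{-3/2}.
\end{equation}

\emph{Thickness.} From Eqs.~(\ref{Vj}) and (\ref{metric}),
\[
V_z=\frac zr\,[\nu_0'+w^2(2\nu_0-\beta_0)']+(1+2w^2)\Phi_z+o(z/r^3).
\]
Using $z\Phi_z\ge0$ and Eq.~(\ref{bg}), we obtain for $z\ge0$
\begin{equation}
\label{vertical}
c\,r^{-3}z\le-H_z\le C(r^{-3}+b^{-a}\ln b)\,z .
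\end{equation}
In the outer zone this gives $H\le\Hd(\varpi)-cz^2/\varpi^3$. In the
inner zone we work along the curves, on which $j$ and $\Omega$ are
constant. The identity $V=\nu-\frac12\ln(1+jy)$ and Eq.~(\ref{signs})
give $\dd H/\dd z\le-cz$ for $z\geq0$. For $s\ge s_-$ in the inner zone
we thus have
\begin{equation}
\label{top}
H\le2\delta-cz^2,\qquad \Hu\le2\delta-cz^2 .
\end{equation}

We define the envelope region by
$\mathcal E=\{s_-\le s\le2\lambda,\ |z|\le Z(s)\}$. We use
Eq.~(\ref{HOm}) in $\mathcal E$ and the uniformly rotating fluid outside
it. The two descriptions coincide along $s=s_-$. Near the rest of the
boundary of $\mathcal E$ both give vacuum, by the last three bounds. We
have therefore obtained a solution of Eq.~(\ref{euler}) in all of space,
with $H\in C^2$ and $\Omega\in C^1$ in the fluid.

\subsection{Equilibrium models}

Let $\Theta(\varpi)$ be a smooth nondecreasing cutoff that is $0$ for
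$\varpi\le2r_0$ and $1$ for $\varpi\ge3r_0$. From the fluid just
constructed we form new sources,
\begin{equation}
\label{new}
\tilde\varrho=\Theta\,p'(H),\qquad
\tilde f=S(U,H,\Omega)-S_{\rm u}(U,\epsilon)-(4\pi\tilde\varrho,0,0,0),
\end{equation}
both of which vanish outside $\mathcal E$. We compute $M$ and $J$ from
Eq.~(\ref{MJ}), and let $\tilde\lambda$ be the point of $[4r_0,b]$
nearest to $\lambda+q-J/M^2$.

The triple $(\tilde\varrho,\tilde f,\tilde\lambda)$ lies in $\mathcal S$.
Indeed, the conditions on the supports and condition \textit{(iii)}
follow from Eqs.~(\ref{vertical}) and (\ref{top}). By Eq.~(\ref{lip}),
the $C^{0,1/2}$ seminorms are at most $Cb/(\delta\epsilon)\le b^7$. For
condition \textit{(iv)}, note that $p'\le Cb^{-a}$ in $\mathcal E$, and
that $|\ee^{2\mu}-1|$, $w^2$ and $p/p'$ are all at most $C/r$ there. The
leading part of $S_1$ has been subtracted in Eq.~(\ref{new}), so
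\[
|\tilde f_1|+|\tilde f_2|+|\tilde f_4|\le Cb^{-a}r^{-1},\qquad
|\tilde f_3|\le Cb^{-a}r^{-3/2}.
\]
Their weighted sum is at most $Cb^{2-a}$.

The map is also continuous. If the trial sources converge, then $U$
converges in $\mathcal X_1$ and is bounded in $C^{2,\alpha}$, so it
converges in $C^2$ on compact sets. The profile $\Oe$, the
curves~(\ref{zeipel}) and the new sources then converge uniformly. The
bound in $C^{0,1/2}$ upgrades the convergence of the sources to
$C^{0,\alpha}$. By Schauder's theorem the map has a fixed point.

At a fixed point, Eqs.~(\ref{coreeq}) and (\ref{new}) together are the
field equations~(\ref{field}). By Lemma~\ref{bianchi} we have a solution
of the full Einstein--Euler system. Iterating the vacuum equations
improves the decay to $\nu=-M/r+o(r^{-1})$, $\omega=2J/r^3+o(r^{-3})$ and
$\beta,\zeta=O(r^{-2})$.

It remains to show that $J/M^2=q$. The envelope contributes
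$O(b^{-a_1}\ln b)$ to the mass, so $M=M_0+o(1)$. The core contributes
$O(\epsilon)$ to $J$, and the envelope contributes a positive amount. If
$\lambda=4r_0$, that amount is $O(b^{-a})$ and $J=o(1)$. If $\lambda=b$,
the upper bound in Eq.~(\ref{vertical}) shows that $H\ge\delta/4$ in the
region
\[
b/4\le\varpi\le b/2,\qquad
|z|\le c\,\delta^{1/2}(b^{-3}+b^{-a}\ln b)^{-1/2}.
\]
There $p'\ge cb^{-a}$ and $j\asymp b^{1/2}$. Hence
\begin{equation}
J\ge\frac{c}{\sqrt{\ln b}}\;
b^{\,[5+\min(a,3)]/2-a-a/(2N)}\longrightarrow\infty
\end{equation}
by Eq.~(\ref{acond}). For large $b$, the update therefore moves $\lambda$
inward from either end point. At a fixed point $\lambda$ lies strictly
between them, and this forces $J/M^2=q$.

On the equator, $H$ decreases strictly with $\varpi$ and vanishes at
$\varpi=\lambda$. It also decreases strictly with $|z|$. This follows
from Eq.~(\ref{vertical}) in the envelope, and from
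$\partial_z\Hu=z[H_0'/r+o(1)]$ in the core. The star is thus a
topological ball, densest at its center, which proves part (a).

On a compact subset of $r<r_0$ we have $f=\varrho=0$ for large $b$, and
the matter sources are smooth functions of $U$. Lemma~\ref{bianchi}
allows $\zeta$ to be extended evenly across the axis. Interior elliptic
estimates then turn the convergence $U\to U_0$ into smooth convergence.
The rotational energy $T=\frac12\int\Omega\,\dd J$ tends to zero, because
$\Omega j$ is bounded in the envelope and is $O(\epsilon^2)$ in the core,
while $W$ tends to its nonzero TOV value. Finally, $L\asymp s^{1/2}$ in
the outer zone. The matter with $L\le L_*$ therefore lies in a fixed
bounded region, and its angular momentum is $O(\epsilon+b^{-a})$. This
proves part (b).

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{\label{sec:dyn}Dynamics of perturbations}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

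\subsection{Quasi-radial instability}

A radial displacement $\xi(R)$ of the TOV star obeys Chandrasekhar's
equation~\cite{Chandra}. In terms of $\eta=R^2\ee^{-\nu_0}\xi$ it is
$\mathsf W\ddot\eta=(\mathsf P\eta')'+\mathsf Q\eta$, where
\[
\mathsf W=\frac{(e+p)\,\ee^{3\Lambda+\nu_0}}{R^2},\qquad
\mathsf P=\frac{(e+p)\,\ee^{\Lambda+3\nu_0}}{R^2}\,\frac{\dd p}{\dd e}.
\]
The explicit form of $\mathsf Q$ is not needed. For the fundamental mode,
\begin{equation}
\label{rayleigh}
\frac{\int(\mathsf P\eta'^2-\mathsf Q\eta^2)\,\dd R}
{\int\mathsf W\eta^2\,\dd R}=-\sigma_0^2 .
\end{equation}
This mode is bounded and has $\eta=O(R^3)$ at the center, while
$\mathsf P=O((R_0-R)^{N+1})$ at the surface. If we cut it off within a
distance $\ell$ of the two ends, the added gradient terms are $O(\ell^3)$
and $O(\ell^N)$, and the other changes also tend to zero. We can thus fix
a smooth $\xi$, supported in a closed shell inside $0<R<R_0$, for which
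the quotient~(\ref{rayleigh}) is strictly less than $-\sigma^2$.

We now transfer this trial function to the rotating star. From the TOV
quantities form the fixed function
$\mathcal A(r)=4\pi R(e+p)\ee^{2\Lambda-\nu_0}\xi$. On the rotating star,
leave the spatial metric, the density and the positions of the fluid
elements unchanged, and perturb the extrinsic curvature by
\begin{equation}
\delta K_{ij}=\mathcal A(r)\,\ee^{2\mu}\,\partial_ir\,\partial_jr .
\end{equation}
Then \emph{define} a meridional velocity perturbation by the momentum
constraint,
\begin{equation}
\label{mom}
8\pi(e+p)\sqrt{1+w^2}\;\delta u_i
=D_j\big(\delta K^j{}_i-\delta^j_i\,\delta K^k{}_k\big),
\end{equation}
where $D$ is the spatial covariant derivative. This is possible because
$e+p$ is bounded below on the shell. The $\phi$ component of the right
side vanishes by axisymmetry, so $L$ is unchanged. The linearized
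Hamiltonian constraint holds identically. Indeed, the background
extrinsic curvature has only mixed meridional--azimuthal components and
the background velocity is azimuthal, so both are orthogonal to their
perturbations.

We have obtained smooth odd data $\mathbf p_b$ that satisfy all the
linearized constraints and are supported in the shell. With unperturbed
lapse and shift at $t=0$, the evolution equations give
$\dot{\mathbf q}_b(0)$ as a local expression in $\mathbf p_b$, so it too
is supported in the shell. Both $\mathcal K(\mathbf p_b)$ and
$\mathcal U(\dot{\mathbf q}_b(0))$ are thus integrals over the shell of
local expressions in the background. By part (b), they converge to their
values on the TOV star.

On the TOV star, Eq.~(\ref{mom}) gives the radial velocity
$\dd R/\dd t=\xi$, and the data are in Chandrasekhar's gauge. The
gravitational part of the kinetic energy is proportional to
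$\delta K_{ij}\delta K^{ij}-(\delta K^k{}_k)^2$, which vanishes for these
data. Hence $\mathcal K=2\pi\int\mathsf W\eta^2\dd R$. The identity
$\mathcal U(\dot{\mathbf q})=-\mathcal K(\mathbf p,\ddot{\mathbf p})$ and
Chandrasekhar's equation then give
\begin{equation}
\lim_{b\to\infty}
\frac{\mathcal U(\dot{\mathbf q}_b(0))}{\mathcal K(\mathbf p_b)}
=\frac{\int(\mathsf P\eta'^2-\mathsf Q\eta^2)\,\dd R}
{\int\mathsf W\eta^2\,\dd R}<-\sigma^2 .
\end{equation}
Criterion~(\ref{crit}) therefore holds for all large $b$, which proves
part (c). The envelope enters neither integral directly, so the negative
energy is that of the collapse mode of the core.

\subsection{The Rayleigh criterion in the envelope}

For part (d) we take $a>3$, so that $\nabla^2\Phi=o(r^{-3})$ on
$r\le4b$. The specific angular momentum $L=\ee^{H+V}j$ depends only on
$s$. Using $\dd(H+V)=-j\,\dd\Omega$ and Eq.~(\ref{Vj}), we find
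\begin{equation}
\label{Lprime}
\frac jL\frac{\dd L}{\dd s}=j_\varpi+\Big(\frac jy+j^2\Big)\Oe' .
\end{equation}
This is positive wherever $\Oe'\ge0$. By Eqs.~(\ref{theta}) and
(\ref{inner}), that covers the inner zone except where
$1-\theta\le C\delta$.

In the rest of the envelope, $\Oe$ is Keplerian up to a factor $1+o(1)$,
and $\He''\ge-o(s^{-3})$. By Eq.~(\ref{metric}), $V_{\varpi\varpi}$
differs from its Schwarzschild value by $o(s^{-3})$.
Equations~(\ref{dOm}) and (\ref{Lprime}) then give
\[
\frac{\dd\ln L}{\dd s}\ge\frac{\dd\ln L_K}{\dd s}-o(s^{-1}),\qquad
L_K=R\Big(\frac{M_0}{R-3M_0}\Big)^{1/2}.
\]
Now $\dd\ln L_K/\dd R=(R-6M_0)/[2R(R-3M_0)]$, which is at least $c/R$
throughout the envelope when $R_0>6M_0$. Hence $\dd L/\dd s>0$, and the
proof of the theorem is complete.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{\label{sec:concl}Conclusions}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

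We have constructed differentially rotating stars in full general
relativity that have any prescribed value of $J/M^2$ and are
quasi-radially unstable. This answers the first question of
Ref.~\cite{GRS} in the affirmative at the level of linear theory, for the
same polytrope and for the axisymmetric instability considered there. It
goes beyond the examples of Ref.~\cite{Espino} in that no nonaxisymmetric
mode is involved, there is no upper limit on $J/M^2$, and the result
holds for a whole class of EOSs. No lower bound on $J/M^2$ can guarantee
the quasi-radial stability of a star, or even reduce its possible growth
rate below that of the spherical model with the same central density.

The result has limits. Our rotation law is not the $j$-constant law and
our envelopes are very extended, so there is no conflict with the
numerical survey of Ref.~\cite{GRS}. We have not estimated how large $b$
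must be. Apart from part (d), we make no claim about the stability of the
envelope itself. For the $N=1$ example it reaches inside the innermost
stable circular orbit, and we expect it to have instabilities of its own.
The polytropes with $N\le2/3$ are covered only if their outer layers are
softened.

We have also not followed the instability into the nonlinear regime, so
we prove neither black-hole formation nor cosmic censorship. Part (b)
does show why no violation should be expected. Axisymmetric ideal flow
conserves $L$ for each fluid element, and the matter with $L$ below any
fixed threshold has almost all of the mass and almost none of the angular
momentum. The natural outcome is a slowly spinning black hole inside a
light disk that retains the excess. The distribution of rest mass over
$L$, and not the single number $J/M^2$, is thus the quantity to use in
looking for a stability criterion or for a threat to cosmic censorship.

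\end{document}
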